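\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\overline{\Phi}}

\title{Collinear principal points: a linear threshold for Gaussian vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$ principal points of a random vector are the centers of its optimal $k$-means clustering. For a Gaussian vector, computations going back to Flury suggest that they lie on the first principal axis precisely when the ratio $\sigma_1/\sigma_2$ of the two largest standard deviations reaches a finite boundary value $\sigma_0(k)$.

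We prove this for every $k$ and in every dimension, finite or not, with $\sigma_0(k)\le 6k$. Above the boundary value, the scalar Lloyd--Max quantizer placed on the first axis is the unique optimum. We also locate the boundary within $4\%$: for large $k$, $0.518\,k\le\sigma_0(k)\le0.538\,k$, whatever the dimension and the other eigenvalues. As a consequence, the collinear configuration loses global optimality while it is still a strict local optimum.
\end{abstract}

\section{Introduction}

\subsection{Background on principal points}

Let $X$ be a centered Gaussian vector in $\R^p$, $p\ge2$, or in a separable Hilbert space. Let $\sigma_1^2\ge\sigma_2^2\ge\cdots$ be the eigenvalues of its covariance, with $\sigma_2>0$. The best summary of $X$ by $k$ points is called an optimal quantizer in information theory, and a set of principal points in statistics \cite{Flury,GL}.

\begin{definition}[Principal points]
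The distortion of a codebook $c=(c_1,\dots,c_k)$ is
\[R(c)=\E\min_{1\le j\le k}\|X-c_j\|^2 .\]
A codebook that minimizes $R$ is called optimal, and its elements are $k$ principal points of $X$.
\end{definition}

Few optimal codebooks are known exactly. On the real line, the optimum is the Lloyd--Max quantizer, which is the only solution of the centroid equations \cite{Trushkin,Kieffer}. For $k=2$, the optimum lies on the first principal axis \cite{Flury}. With more points and more dimensions there may be several local optima \cite{GK}, so that solving the centroid equations proves nothing about optimality. Even three points for the standard Gaussian were settled only recently, by Gou and Long \cite{GouLong}, with the help of interval arithmetic.

It is known that principal points span a subspace generated by leading eigenvectors \cite{TLF,LP}, but this theorem does not give the dimension of the subspace. The first question is when that dimension equals one. Flury \cite{Flury} computed principal points of bivariate normal laws for small $k$, and found that planar patterns give way to a line as $\sigma_1/\sigma_2$ grows. Tarpey \cite{Tarpey} compared the line with other symmetric patterns. We call \emph{Flury's conjecture} the statement that, for every $k$, there is a finite boundary value $\sigma_0(k)$ of the ratio above which the principal points are collinear, and below which they are not. To our knowledge, no proof has appeared for $k\ge3$, and the growth of $\sigma_0(k)$ has not been determined.

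The same question arises in product quantization. Liberty, Padaki and Ingber \cite{LPI} observe that $k$-means with a fixed budget effectively ignores the weak coordinates of a Gaussian vector, and they describe this effect by an empirical model.

\subsection{Contribution}

We prove Flury's conjecture and determine the order of the boundary value. A priori, $\sigma_0(k)$ also depends on the ratios $\sigma_i/\sigma_2$ for $i\ge3$. All our bounds are uniform in these ratios and in the dimension.

First, Theorem \ref{thm:all} states that for every $k\ge2$ the boundary value exists and
\[\sigma_0(k)\le 6k .\]
Thus, as soon as $\sigma_1>6k\sigma_2$, the unique optimal codebook is the Lloyd--Max quantizer of the first coordinate. The optimal distortion is then exactly $\sigma_1^2D_k+\sum_{i\ge2}\sigma_i^2$, where $D_k$ is the optimal distortion of $N(0,1)$. This holds even if the discarded coordinates carry almost all of the variance.

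Second, Theorem \ref{thm:large} states that for large $k$
\[0.518\,k\le\sigma_0(k)\le0.538\,k .\]
We do not prove that $\sigma_0(k)/k$ converges, and we do not make ``large'' explicit.

Finally, the collinear codebook is a strict local optimum when $\sigma_1/\sigma_2=sk$, with $s>\sqrt{2/(3\pi)}=0.4606\ldots$ fixed and $k$ large (Corollary \ref{cor:local}). Hence a local stability analysis cannot find the boundary value.

The proofs condition on the transverse coordinates. The squared distance to a codebook then becomes a power distance on the line, with Gaussian weights. Lagrange multipliers split its mean into one term per codeword. Such a splitting is classical in the linear programming dual of $k$-median \cite{Awasthi}, and Gou and Long \cite[Lemma 1]{GouLong} apply it to Gaussian quantization with a multiplier depending on $\|X\|$. Here one multiplier is attached to each pair of consecutive indices. This makes the bound tight at the Lloyd--Max quantizer for every $k$, and makes each term log-concave in its weight.

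\subsection{Organization of the paper}

Section \ref{sec:back} defines the boundary value and collects facts on the Lloyd--Max quantizer. Section \ref{sec:line} gives the decomposition of the distortion and proves the conjecture. Large values of $k$ are studied in Section \ref{sec:large}. The proofs of the technical lemmas are in the Appendix.

\section{Some background about collinear codebooks}\label{sec:back}

\subsection{Notation and definitions}

We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, $\Pb=1-\Phi$, and $Z$ for a standard normal variable. Throughout, $k\ge2$. After scaling,
\[X=(\xi,\eps Y),\qquad \eps=\sigma_2/\sigma_1\in(0,1],\]
where $\xi\sim N(0,1)$, and $Y$ is an independent centered Gaussian vector whose covariance has largest eigenvalue $1$. Codewords are written $c_j=(x_j,y_j)$, and are always numbered so that $x_1\le\dots\le x_k$.

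We use three classical facts on scalar quantization; see \cite[Theorems 4.1, 5.1, 6.2 and 7.5]{GL}.
\begin{itemize}
\item[(F1)] The law $N(0,1)$ has a unique optimal codebook $x_1^*<\dots<x_k^*$, which is therefore symmetric. Each $x_j^*$ is the mean of $\xi$ on its Voronoi cell. The optimal distortion $D_k$ is strictly decreasing in $k$.
\item[(F2)] $k^2D_k\to\pi\sqrt3/2$ as $k\to\infty$.
\item[(F3)] $\frac1k\sum_j\delta_{x_j^*}$ converges weakly to $N(0,3)$.
\end{itemize}
The \textbf{line codebook} is $L_k=((x_1^*,0),\dots,(x_k^*,0))$. Its distortion is
\[R(L_k)=D_k+\eps^2\E\|Y\|^2 .\]
It is best among collinear codebooks. Indeed, if $c$ lies on an affine line with unit direction $v$, then
\[R(c)\ge\E\|X\|^2-(1-D_k)\operatorname{Var}\langle X,v\rangle\ge R(L_k).\]

\subsection{From codebooks to labels: the boundary value}

A label is a measurable function $I$ of $(\xi,Y)$ with values in $\{1,\dots,k\}$. Set
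\[A(I)=\E(\xi-\E[\xi|I])^2-D_k\ge0,\qquad B(I)=\E\|\E[Y|I]\|^2 .\]

\begin{definition}
The \textbf{boundary value} is $\sigma_0(k)=1/\eps_0$, where
\[\eps_0^2=\inf\{A(I)/B(I)\mid B(I)>0\}.\]
\end{definition}

Quantizing a leading coordinate of $Y$ gives $A=B=1-D_k$, so that $\sigma_0(k)\in[1,\infty]$. The next statement only uses that the distortion of a fixed label is linear in the variances, as in \cite[proof of Theorem 1]{LPI}.

\begin{proposition}\label{prop:threshold}
The codebook $L_k$ is optimal if and only if $\sigma_1/\sigma_2\ge\sigma_0(k)$. If $\sigma_1/\sigma_2>\sigma_0(k)$, it is the only optimal codebook.
\end{proposition}

\begin{proof}
For a fixed label, the minimum over $c$ of $\E\|X-c_I\|^2$ is $R(L_k)+A(I)-\eps^2B(I)$. Taking the infimum over $I$ proves the first claim.

Let $\eps<\eps_0$, let $c$ be optimal, and let $I$ be the index of a nearest codeword. Then $0\ge A(I)-\eps^2B(I)\ge(\eps_0^2-\eps^2)B(I)$, so $\E[Y|I]=0$. The equality $R(c)=R(L_k)$ becomes
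\[\E(\xi-x_I)^2+\E\|y_I\|^2=D_k .\]
By (F1), every index has positive probability, $x_j=x_j^*$ and $y_j=0$.
\end{proof}

Flury's conjecture thus amounts to $\sigma_0(k)<\infty$.

\subsection{The gaps of the Lloyd--Max quantizer}

For $1\le j<k$, let $r_j=(x_{j+1}^*-x_j^*)/2$ and $b_j=x_j^*+r_j$. We put $r_0=r_k=\infty$, $b_0=-\infty$ and $b_k=\infty$. The cell of $x_j^*$ is then $(b_{j-1},b_j)=(x_j^*-r_{j-1},\,x_j^*+r_j)$.

\begin{lemma}\label{lem:gaps}
Assume that $x_j^*\ge0$. Then
\begin{itemize}
\item[i)] $r_{j-1}\le r_j$, and $r_j\varphi(b_j)\le r_{j-1}\varphi(b_{j-1})$ if $j<k$;
\item[ii)] $\sqrt{\pi/2}\,k^{-1}\le r_{j-1}\le\sqrt{2/\pi}$, and $x_j^*\le k\,r_{j-1}$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:asym}
Let $k\to\infty$ along a sequence, with $j=j(k)$ such that $0\le x_j^*\to x^*\in[0,\infty]$.
\begin{itemize}
\item[i)] If $x^*<\infty$, then $kr_{j-1}$ and $kr_j$ tend to $\sqrt{3\pi/2}\,e^{(x^*)^2/6}$, and
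\[(r_j^2-r_{j-1}^2)/r_{j-1}^3\to\tfrac43x^* .\]
\item[ii)] If $x^*=\infty$, then $kr_{j-1}/x_j^*\to\infty$.
\end{itemize}
\end{lemma}

These lemmas are proved in Sections \ref{app:gaps} and \ref{app:asym}.

\section{The line codebook: an optimum for elongated Gaussians}\label{sec:line}

\subsection{The distortion written with a power distance}

Fix a codebook $c$. We have
\[\|X-c_j\|^2=\eps^2\|Y\|^2+(\xi-x_j)^2+w_j,\qquad w_j=\|y_j\|^2-2\eps\langle y_j,Y\rangle .\]
The weight $w_j$ is Gaussian, with mean $\|y_j\|^2$ and variance at most $4\eps^2\|y_j\|^2$. Hence, for every convex function $f$,
\begin{equation}\label{eq:convex}
\E f(w_j)\le\E f\big(\|y_j\|^2-2\eps\|y_j\|Z\big).
\end{equation}
In particular,
\begin{equation}\label{eq:laplace}
\E e^{-\theta w_j}\le\exp\big(-\theta(1-2\theta\eps^2)\|y_j\|^2\big).
\end{equation}

For $i<j$, the difference $(t-x_j)^2-(t-x_i)^2$ is non-increasing in $t$. So, given $Y$, there are points $-\infty=a_0\le a_1\le\dots\le a_k=\infty$ such that the index $j$ minimizes $(t-x_j)^2+w_j$ on $(a_{j-1},a_j)$. Some of these intervals may be empty. Fix a measurable choice of such points, and set
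\[T_j=r_{j-1}^2\Pb(a_{j-1})-r_j^2\Pb(a_j)-\int_{a_{j-1}}^{a_j}\big((t-x_j)^2+w_j\big)\varphi(t)\,dt,\]
where a term containing $r_0$ or $r_k$ is dropped. Let $T_j^*$ be the value of $T_j$ for $c=L_k$, that is, for $x_j=x_j^*$, $w_j=0$ and $a_i=b_i$. The terms in $\Pb$ telescope, which gives
\begin{equation}\label{eq:split}
R(c)-R(L_k)=\sum_{j=1}^k\big(T_j^*-\E T_j\big).
\end{equation}

We shall bound each term of \eqref{eq:split} separately. The reflection $t\mapsto-t$, $j\mapsto k+1-j$ changes $T_j$ and $T_j^*$ by the same constant. It is therefore enough to consider indices with $x_j^*\ge0$.

\subsection{Log-concavity and cell functions}

Fix $j$ with $x_j^*\ge0$, and write $\alpha=r_{j-1}$ and $\beta=r_j$, so that $\alpha\le\beta\le\infty$.

\begin{definition}
The \textbf{cell function} of index $j$ is
\begin{equation}\label{eq:G}
G(x,w)=\sup_{-\infty\le a\le b\le\infty}\Big\{\int_a^b\big(\alpha^2-w-(t-x)^2\big)\varphi(t)\,dt-(\beta^2-\alpha^2)\Pb(b)\Big\}.
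\end{equation}
If $j=k$, we impose $b=\infty$ and drop the last term.
\end{definition}

By construction $T_j\le G(x_j,w_j)$, and $G$ is convex and non-increasing in $w$. For $w\le\alpha^2$, put $\alpha_w=\sqrt{\alpha^2-w}$, $\beta_w=\sqrt{\beta^2-w}$ and
\[G_0(x,w)=2\int_{x-\alpha_w}^{x+\beta_w}(x-t)\Pb(t)\,dt,\qquad p(x,w)=\int_{x-\alpha_w}^{x+\beta_w}\varphi(t)\,dt .\]
Differentiating gives
\begin{equation}\label{eq:deriv}
\partial_wG_0=-p(x,w),\qquad\partial_xG_0=2\int_{-\alpha_w}^{\beta_w}u\,\varphi(x+u)\,du .
\end{equation}
So $\partial_xG_0$ vanishes exactly when $x$ is the mean of $\xi$ on its own window $(x-\alpha_w,x+\beta_w)$.

\begin{lemma}\label{lem:cell}
Let $\Theta_j=2e\,((x_j^*)^2+3)/r_{j-1}^2$.
\begin{itemize}
\item[i)] $G=\max(G_0,0)$ if $w<\alpha^2$, and $G=0$ otherwise.
\item[ii)] For every $x$, the function $G(x,\cdot)$ is log-concave and unbounded.
\item[iii)] $T_j^*>0$, and $G(x,0)\le T_j^*$, with equality only if $x=x_j^*$.
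\item[iv)] $G(x,w)\le T_j^*e^{-\Theta_jw}$ for all $x\in\R$ and $w\le0$.
\end{itemize}
\end{lemma}

Lemma \ref{lem:cell} is proved in Section \ref{app:cell}. It yields the following criterion.

\begin{proposition}\label{prop:cell}
Assume that $x_j^*\ge0$.
\begin{itemize}
\item[i)] If $y_j=0$, then $\E T_j\le T_j^*$, with strict inequality unless $x_j=x_j^*$.
\item[ii)] If $y_j\ne0$ and $2\Theta_j\eps^2<1$, then $\E T_j<T_j^*$.
\end{itemize}
\end{proposition}

\begin{proof}
Part i) follows from Lemma \ref{lem:cell} iii). For ii), Lemma \ref{lem:cell} and the monotonicity of $G$ show that the concave function $\ell(w)=\log(G(x_j,w)/T_j^*)$ lies below the finite convex function $\max(-\Theta_jw,0)$. Some affine function lies between them. It has the form $\ell_0-\theta w$, with $\ell_0\le0$ and $0\le\theta\le\Theta_j$. Moreover $\theta>0$, since $\ell$ is not bounded above. Thus $G(x_j,w)\le T_j^*e^{-\theta w}$ for every real $w$, and \eqref{eq:laplace} gives $\E G(x_j,w_j)<T_j^*$.
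\end{proof}

\subsection{A linear bound on the boundary value}

\begin{theorem}\label{thm:all}
For every $k\ge2$ and every $Y$, we have $1\le\sigma_0(k)\le6k$. If $\sigma_1/\sigma_2>\sigma_0(k)$, the unique optimal codebook is $L_k$. If $\sigma_1/\sigma_2=\sigma_0(k)$, then $L_k$ is optimal. If $\sigma_1/\sigma_2<\sigma_0(k)$, no collinear codebook is optimal.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:gaps} ii),
\[2\Theta_j\le4e\,(1+6/\pi)\,k^2<36k^2 .\]
For $\eps=1/(6k)$, Proposition \ref{prop:cell} shows that every term of \eqref{eq:split} is non-negative, for every codebook. So $L_k$ is optimal for this value of $\eps$. All claims now follow from Proposition \ref{prop:threshold}, since $L_k$ is best among collinear codebooks.
\end{proof}

\section{Location of the boundary value for large $k$}\label{sec:large}

\begin{theorem}\label{thm:large}
There is an absolute constant $k_0$ such that, for all $k\ge k_0$ and all $Y$,
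\[0.518\,k\le\sigma_0(k)\le0.538\,k .\]
\end{theorem}

\subsection{Optimality of the line above $0.538\,k$}

We need three lemmas. The first one excludes codewords that are close to their place in $L_k$ but off the axis.

\begin{lemma}\label{lem:small}
Let $k\to\infty$ along a sequence. For each $k$, take $Y$, $\eps$, a codebook and an index $j$ with $x_j^*\ge0$ and $y_j\neq0$. Assume that $x_j$ and $x_j^*$ have the same finite limit $x^*$, that $k\|y_j\|\to0$, and that $\eps/r_{j-1}\to\kappa<1$. Then $\E T_j<T_j^*$ for $k$ large enough.
\end{lemma}

The second one is a scalar inequality, which handles larger displacements.

\begin{lemma}\label{lem:scalar}
If $0\le\kappa\le1/\sqrt{1.36}$, then for every $u>0$,
\[F_\kappa(u):=\E\big(1-u^2+2\kappa uZ\big)_+^{3/2}<1 .\]
\end{lemma}

Their proofs are in Sections \ref{app:small} and \ref{app:scalar}. The third lemma keeps the boundary $a_j$ from drifting far to the right of $x_j$.

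\begin{lemma}\label{lem:drift}
If $R(c)\le R(L_k)$, then for every $j$,
\[\frac{2\pi}3\,\E\big(\Phi(a_j)-\Phi(x_j)\big)_+^3\le D_k+2\eps^2\log k .\]
\end{lemma}

\begin{proof}
Let $I$ be the index such that $\xi\in(a_{I-1},a_I)$. By assumption, $\E[(\xi-x_I)^2+w_I]\le D_k$. Jensen's inequality and \eqref{eq:laplace} give
\[\E\max_i(-w_i)\le2\eps^2\log\sum_i\E e^{-w_i/(2\eps^2)}\le2\eps^2\log k .\]
So $\E(\xi-x_I)^2\le D_k+2\eps^2\log k$. On the event $x_j<\xi<a_j$ we have $I\le j$, hence
\[\xi-x_I\ge\xi-x_j\ge\sqrt{2\pi}\,(\Phi(\xi)-\Phi(x_j)).\]
It remains to square this inequality and integrate in $\xi$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:large}]
Let $\eps=1/(0.538\,k)$. Suppose that, for infinitely many $k$, there are $Y$ and $c$ with $R(c)<R(L_k)$. By \eqref{eq:split}, some index $j$ satisfies $\E T_j>T_j^*$. Up to a reflection, $x_j^*\ge0$, and Proposition \ref{prop:cell} i) shows that $y_j\ne0$. Write $\alpha=r_{j-1}$ and $\beta=r_j$. Along a subsequence,
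\[x_j^*\to x^*\in[0,\infty],\qquad x_j\to x\in[-\infty,\infty],\qquad u_k:=\|y_j\|/\alpha\to u\in[0,\infty].\]

If $x^*=\infty$, Lemma \ref{lem:asym} ii) gives $\Theta_j\eps^2\to0$, which contradicts Proposition \ref{prop:cell} ii). So $x^*$ is finite, and by Lemma \ref{lem:asym} i),
\[\kappa_k:=\frac\eps\alpha\to\kappa\le\frac{\sqrt{2/(3\pi)}}{0.538}<0.857<\frac1{\sqrt{1.36}} .\]

Put $W_k=u_k^2-2\kappa_ku_kZ$. Write $T_j$ as in \eqref{eq:G}, replace the integrand by its positive part, and substitute $t=x_j+\alpha v$. By \eqref{eq:convex},
\[\frac{\E T_j}{\alpha^3}\le\E\int_\R(1-W_k-v^2)_+\,\varphi(x_j+\alpha v)\,dv-\frac{\beta^2-\alpha^2}{\alpha^3}\,\E\Pb(a_j).\]
Since $|\varphi'|\le1$, the first term is at most
\[\tfrac43\varphi(x_j)\,\E(1-W_k)_+^{3/2}+\tfrac\alpha2\,\E(1-W_k)_+^2 .\]
We have $1-W_k\le1+\kappa_k^2Z^2$. By dominated convergence, this bound tends to $\frac43\varphi(x)F_\kappa(u)$, where $F_\kappa(0)=1$ and $F_\kappa(\infty)=0$. For the second term, Lemma \ref{lem:drift} gives $\E\Pb(a_j)\ge\Pb(x_j)-o(1)$.

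On the other hand, by Lemma \ref{lem:asym} i),
\begin{equation}\label{eq:Tstar}
\frac{T_j^*}{\alpha^3}=\int_{-1}^{\beta/\alpha}(1-v^2)\varphi(x_j^*+\alpha v)\,dv-\frac{\beta^2-\alpha^2}{\alpha^3}\Pb(x_j^*+\beta)\to\tfrac43\big(\varphi(x^*)-x^*\Pb(x^*)\big).
\end{equation}
In the limit, the inequality $\E T_j>T_j^*$ therefore yields
\[\varphi(x)F_\kappa(u)-x^*\Pb(x)\ge\varphi(x^*)-x^*\Pb(x^*).\]
The function $\varphi-x^*\Pb$ has derivative $(x^*-t)\varphi(t)$, so $x^*$ is its only maximizer on $[-\infty,\infty]$. Together with Lemma \ref{lem:scalar}, this forces $x=x^*$ and $u=0$. Lemma \ref{lem:small} now gives $\E T_j<T_j^*$ for large $k$, a contradiction.
\end{proof}

\subsection{A zigzag codebook below $0.518\,k$}

The lower bound comes from thinning the line slightly, and using the points saved to build two staggered rows near the origin.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:large}]
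Let $\Delta=2.25$, $d=1.65$ and $\eps=\sqrt{6\pi}/(\Delta k)$. Then $1/\eps>0.518\,k$. By Proposition \ref{prop:threshold}, it is enough to beat $L_k$ for this $\eps$.

Let $\mathbf v$ be a unit vector with $\operatorname{Var}\langle Y,\mathbf v\rangle=1$, and consider the points
\[z_i=\big(id\eps,\ (-1)^i\tfrac{d^2}4\eps\,\mathbf v\big),\qquad i\in\mathbb Z .\]
Let $t$ be uniform between the abscissas of $z_i$ and $z_{i+1}$, and independent of $Y$. Writing a minimum as a half-sum minus half an absolute difference, we get
\[\E\min_{l\in\{i,i+1\}}\|(t,\eps Y)-z_l\|^2=\eps^2\E\|Y\|^2+\eps^2\zeta,\qquad\zeta=\frac{d^2}3+\frac{d^4}{16}-\frac{d^2}2\,\E|U-Z| .\]
Here $U$ is uniform on $[-1,1]$ and independent of $Z$. Since $\E|U-Z|=2\Phi(1)-1+\varphi(1)>0.9246$, we have $\zeta<0.113$.

Fix a small $\eta>0$, and set
\[\delta=\frac{2\eta}{\sqrt{6\pi}}\Big(\frac\Delta d-1\Big)+C\eta^2,\qquad k'=\lfloor(1-\delta)k\rfloor .\]
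Start from $L_{k'}$ and remove its points with abscissa in $(-\eta,\eta)$. Add the two points $(\pm\eta,0)$, and the points $z_i$ with $|i|d\eps\le\eta+d\eps$. By (F3), the resulting codebook $c$ has
\[k\Big[(1-\delta)\Big(1-\frac{2\eta}{\sqrt{6\pi}}+O(\eta^3)\Big)+\frac{2\eta}{\sqrt{6\pi}}\frac\Delta d+o(1)\Big]\]
points. For a suitable absolute constant $C$, small $\eta$ and large $k$, this number is at most $k$.

We count the changes of distortion in units of $2\eta\varphi(0)\eps^2$, up to errors $O(\eta)+o(1)$.
\begin{itemize}
\item By (F2), passing from $L_k$ to $L_{k'}$ costs $\frac{\Delta^2}6(\frac\Delta d-1)$.
\item On $\{|\xi|\ge\eta\}$, the codebook $c$ is pointwise at least as good as $L_{k'}$.
\item On $\{|\xi|<\eta\}$, the gaps of $L_{k'}$ equal $\Delta\eps(1+O(\eta)+o(1))$, by Lemma \ref{lem:asym} i). Apart from the common term $\eps^2\|Y\|^2$, the codebook $L_{k'}$ costs $\Delta^2/12$ there, and $c$ costs at most $\zeta$.
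\end{itemize}
Summing up,
\[\frac{R(c)-R(L_k)}{2\eta\varphi(0)\eps^2}\le\zeta+\frac{\Delta^3}{6d}-\frac{\Delta^2}4+O(\eta)+o(1).\]
The constant term is less than $0.113+1.151-1.265<0$. We fix $\eta$ small enough and let $k\to\infty$. The estimates involve $Y$ only through the standard normal variable $\langle Y,\mathbf v\rangle$, so they are uniform in $Y$.
\end{proof}

\subsection{Local and global optimality}

\begin{corollary}\label{cor:local}
Fix $s>\sqrt{2/(3\pi)}$, and let $\sigma_1/\sigma_2=sk$. For large $k$ and all $Y$, the codebook $L_k$ is a strict local minimizer of $R$. If moreover $s<0.518$, it is not a global minimizer.
\end{corollary}

\begin{proof}
The second claim follows from Theorem \ref{thm:large}. If the first one fails, then for infinitely many $k$ there are $Y$ and $c\ne L_k$ with $R(c)\le R(L_k)$ and $\|c_j-(x_j^*,0)\|\le k^{-2}$ for all $j$. By \eqref{eq:split} and Proposition \ref{prop:cell} i), some index $j$ has $y_j\ne0$ and $\E T_j\ge T_j^*$. We may assume that $0\le x_j^*\to x^*$. The case $x^*=\infty$ contradicts Proposition \ref{prop:cell} ii), as before. If $x^*<\infty$, then $\lim\eps/r_{j-1}\le\sqrt{2/(3\pi)}/s<1$, which contradicts Lemma \ref{lem:small}.
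\end{proof}

\newpage
\part*{Appendix}
\appendix

\section{Proofs for Section \ref{sec:back}}

\subsection{Proof of Lemma \ref{lem:gaps}}\label{app:gaps}

If $x_j^*=0$, part i) holds by symmetry. Otherwise the cell $(a,b)=(b_{j-1},b_j)$ lies in $(0,\infty)$, where $\varphi$ decreases. Its mean is then closer to $a$ than to $b$, which is $r_{j-1}\le r_j$. Let $p_j$ be the mass of the cell. If $j<k$, then
\[p_jr_j=\int_a^b(b-t)\varphi\le\varphi(a)\frac{(b-a)^2}2,\qquad p_jr_{j-1}=\int_a^b(t-a)\varphi\ge\varphi(b)\frac{(b-a)^2}2 .\]
This proves i). In particular, the smallest half-gap $r_{\min}$ is a central one.

Since $\varphi\le\varphi(a)$ on such a cell, we also have $p_jr_{j-1}\ge p_j^2/(2\varphi(a))$, including for $j=k$. With i), this gives
\[p_j\le2r_{j-1}\varphi(b_{j-1})\le2r_{\min}\varphi(0).\]
The bound $p_j\le2r_{\min}\varphi(0)$ also holds for a cell centered at $0$, and for negative cells by symmetry. Summing over $j$ gives $r_{\min}\ge\sqrt{\pi/2}/k$.

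The largest finite half-gap $r_{k-1}$ is the mean of the density proportional to $e^{-b_{k-1}u-u^2/2}$ on $u>0$. As $b_{k-1}\ge0$, it is at most $\sqrt{2/\pi}$. Finally, $[-x_j^*,x_j^*]$ consists of fewer than $k$ gaps, each of length at most $2r_{j-1}$. \qed

\subsection{Proof of Lemma \ref{lem:asym}}\label{app:asym}

Let $g(t)=e^{-t^2/6}/\sqrt{6\pi}$ be the density of $N(0,3)$. By (F3), the gaps that meet a given compact set have lengths tending uniformly to $0$.

Assume $x^*<\infty$, and let $J=[x^*-\delta,x^*+\delta]$. The gaps with midpoint in $J$ have total length $2\delta+o(1)$, and there are $k(\int_Jg+o(1))$ of them. By Lemma \ref{lem:gaps} i) and symmetry, the ratio of two of their lengths is at most $\max_J\varphi/\min_J\varphi$. Letting $k\to\infty$ and then $\delta\to0$ shows that $2kr_{j-1}$ and $2kr_j$ tend to $1/g(x^*)$. The centroid condition then reads
\[0=\int_{-r_{j-1}}^{r_j}u\,e^{-x_j^*u-u^2/2}du=\frac{r_j^2-r_{j-1}^2}2-x_j^*\,\frac{r_j^3+r_{j-1}^3}3+O(k^{-4}),\]
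which completes the proof of i).

If $x^*=\infty$, the number $n$ of codepoints in $(x_j^*/2,x_j^*]$ is $o(k)$, by (F3). This interval is covered by $n$ gaps of length at most $2r_{j-1}$. So $x_j^*\le4nr_{j-1}$, and ii) follows. \qed

\section{Proofs for Section \ref{sec:line}}

\subsection{Proof of Lemma \ref{lem:cell}}\label{app:cell}

We use two facts on log-concavity. A marginal of a log-concave function is log-concave \cite{Prekopa}. A real random variable $V$ with a log-concave density satisfies $\mathbb P(V\le\E V)\ge1/e$ \cite[Lemma 5.4]{LV}.

\medskip\noindent\emph{Proof of i).}
The choice $a=b=\infty$ shows that $G\ge0$. Suppose that a pair $(a,b)$ gives a positive value in \eqref{eq:G}. Then $w<\alpha^2$, and $(a,b)$ meets $(x-\alpha_w,x+\alpha_w)$. So $a<x+\alpha_w$ and $b>x-\beta_w$.

The expression in \eqref{eq:G} is the sum of a function of $a$ and a function of $b$, with derivatives
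\[\big((a-x)^2-\alpha_w^2\big)\varphi(a)\qquad\text{and}\qquad\big(\beta_w^2-(b-x)^2\big)\varphi(b).\]
On the above ranges, these functions are largest at $a=x-\alpha_w$ and $b=x+\beta_w$. The value there is
\[\alpha_w^2\Pb(a)-\beta_w^2\Pb(b)-\int_a^b(t-x)^2\varphi(t)\,dt,\]
which equals $G_0(x,w)$ after an integration by parts. For $j=k$, the same argument applies with $b=\infty$ and without the terms in $b$.

\medskip\noindent\emph{Proof of ii).}
By \eqref{eq:deriv}, $G_0(x,\cdot)$ is strictly decreasing and tends to $+\infty$ as $w\to-\infty$. Also $G_0(x,\alpha^2)\le0$. Let $\bar w\le\alpha^2$ be its zero. For every real $w$,
\[G(x,w)=\iint\varphi(t)\,\mathbf 1\{w\le s\le\bar w,\ x-\alpha_s\le t\le x+\beta_s\}\,dt\,ds .\]
Since $\alpha_s$ and $\beta_s$ are concave in $s$, the constraints define a convex set of triples $(w,s,t)$. So $G(x,\cdot)$ is a marginal of a log-concave function.

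\medskip\noindent\emph{Proof of iii) and iv).}
Let $w\le0$. By \eqref{eq:deriv}, $\partial_xG_0=2\varphi(x)K(x,w)$, where
\[K(x,w)=\int_{-\alpha_w}^{\beta_w}u\,e^{-xu-u^2/2}\,du .\]
We have $\partial_xK<0$, and $K(0,w)\ge0$ because $\alpha_w\le\beta_w$. The centroid condition is $K(x_j^*,0)=0$. For $x\ge0$,
\[\partial_wK=\tfrac12\big(e^{x\alpha_w-\alpha_w^2/2}-e^{-x\beta_w-\beta_w^2/2}\big)\ge0,\]
so $K(x_j^*,w)\le0$. Hence $G_0(\cdot,w)$ has a unique maximizer $x(w)\in[0,x_j^*]$, with $x(0)=x_j^*$. It is smooth in $w$ by the implicit function theorem. The function $\gamma(w)=G_0(x(w),w)$ satisfies
\[\gamma(0)=T_j^*,\qquad\gamma'(w)=-p(x(w),w).\]
It is enough to prove that
\begin{equation}\label{eq:ratio}
\gamma(w)\ge p(x(w),w)/\Theta_j .
\end{equation}
Indeed, this gives $\gamma>0$ and $(\log\gamma)'\ge-\Theta_j$, from which iii) and iv) follow by i).

Write $x=x(w)$, and let $V$ have the law of $\xi$ conditioned on $(x-\alpha_w,x+\beta_w)$. Then $\E V=x$. The Mills ratio
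\[h(t)=\frac{\Pb(t)}{\varphi(t)}=\int_0^\infty e^{-tu-u^2/2}\,du\]
is convex and decreasing. Therefore
\[\frac{\gamma(w)}{p(x,w)}=2\,\E\big[(x-V)(h(V)-h(x))\big]\ge2\,|h'(x)|\;\E(x-V)_+^2 .\]

To bound $|h'(x)|$, let $m_n=\int_0^\infty u^ne^{-xu-u^2/2}du$. Integrating by parts gives $m_1=1-xm_0$, $m_2=m_0-xm_1$ and $m_3=2m_1-xm_2$. So $0\le m_3=(x^2+3)m_1-1$, and
\[|h'(x)|=m_1\ge\frac1{(x_j^*)^2+3}.\]

To bound the last factor, condition on $V\le x$, an event of probability at least $1/e$. Then $x-V$ has density proportional to $e^{xu-u^2/2}$ on $[0,\alpha_w]$. As $x\ge0$ and $\alpha_w\ge\alpha$, this law stochastically dominates the one with density proportional to $e^{-u^2/2}$ on $[0,\alpha]$. Its second moment is thus at least
\[\frac1\alpha\int_0^\alpha u^2\Big(1-\frac{u^2}2\Big)du=\alpha^2\Big(\frac13-\frac{\alpha^2}{10}\Big)\ge\frac{\alpha^2}4,\]
where we used $\alpha^2\le2/\pi$. Hence $\E(x-V)_+^2\ge\alpha^2/(4e)$, and \eqref{eq:ratio} follows. \qed

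\section{Proofs for Section \ref{sec:large}}

\subsection{Proof of Lemma \ref{lem:small}}\label{app:small}

Write $\alpha=r_{j-1}$, $\beta=r_j$ and $\Gamma_k(v)=\alpha^{-3}G(x_j,\alpha^2v)$. By Lemma \ref{lem:asym}, $\alpha\to0$ and $\beta/\alpha\to1$. The computation \eqref{eq:Tstar}, with $x_j$ in place of $x_j^*$, gives
\[\alpha^{-3}G_0(x_j,0)\to\tfrac43\big(\varphi(x^*)-x^*\Pb(x^*)\big)>0 .\]
By \eqref{eq:deriv},
\[\frac{d}{dv}\,\alpha^{-3}G_0(x_j,\alpha^2v)=-\int_{-\sqrt{1-v}}^{\sqrt{\beta^2/\alpha^2-v}}\varphi(x_j+\alpha t)\,dt .\]
This function and its first two derivatives are bounded on $[-\frac12,\frac12]$, uniformly for large $k$. So there is a fixed $v_0>0$ such that $G(x_j,\alpha^2v)=G_0(x_j,\alpha^2v)$ for $|v|\le v_0$ and large $k$. Moreover,
\[\Gamma_k'(0)\to-2\varphi(x^*),\qquad\Gamma_k''(0)\to\varphi(x^*).\]
For all real $v$, \eqref{eq:G} gives $0\le\Gamma_k(v)\le\frac43\varphi(0)(1+|v|)^{3/2}$. We use Taylor's formula for $|v|\le v_0$ and this bound elsewhere. This provides a constant $C$, independent of $k$, such that
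\[\Gamma_k(v)\le\Gamma_k(0)+\Gamma_k'(0)v+\tfrac12\Gamma_k''(0)v^2+C|v|^3\qquad(v\in\R).\]

Let $u_k=\|y_j\|/\alpha$, which is positive and tends to $0$. Let $W_k=u_k^2-2(\eps/\alpha)u_kZ$. Then
\[\E W_k=u_k^2,\qquad\E W_k^2=(4\kappa^2+o(1))u_k^2,\qquad\E|W_k|^3=O(u_k^3).\]
By \eqref{eq:convex},
\[\alpha^{-3}\E T_j\le\E\Gamma_k(W_k)\le\Gamma_k(0)-\big(2\varphi(x^*)(1-\kappa^2)+o(1)\big)u_k^2 .\]
For large $k$ this is less than $\Gamma_k(0)$, which is at most $\alpha^{-3}T_j^*$ by Lemma \ref{lem:cell} iii). \qed

\subsection{Proof of Lemma \ref{lem:scalar}}\label{app:scalar}

By convexity, $F_\kappa(u)$ is non-decreasing in $\kappa$. We may thus take $\kappa^{-2}=1.36$. Put $z=(1-u^2)/(2\kappa u)$ and $n=1/(2\kappa u)$. Then $n(n-z)=0.34$, that is,
\[n=n(z)=\frac{z+s}2,\qquad s=\sqrt{z^2+1.36}.\]
Moreover $F_\kappa(u)=M(z)/N(z)$, where $M(z)=\E(Z+z)_+^{3/2}$ and $N=n^{3/2}$. We must prove that $M<N$ on $\R$. As is customary for bounds on the Mills ratio, we use a differential equation.

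\medskip\noindent\emph{Reduction to a compact interval.}
Let $\mathcal Lf=f''+zf'-\frac32f$. An integration by parts in $M(z)=\int_0^\infty t^{3/2}\varphi(t-z)\,dt$ shows that $\mathcal LM=0$. Put $q=s-z>0$. From $N'=3N/(2s)$ and $s=(q^2+1.36)/(2q)$, we obtain
\[\mathcal LN=\frac{3N}{2s^3}\Big(\frac32s-z-s^2q\Big)=-\frac{3N}{8qs^3}\,(q^2-0.24)(q^2-2.04).\]
Since $z=(1.36-q^2)/(2q)$, it follows that $\mathcal LN<0$ outside $[-0.25,1.25]$.

The ratio $Q=M/N$ tends to $0$ at $-\infty$ and to $1$ at $+\infty$. If $Q\ge1$ somewhere, then $Q$ has a global maximum, of value at least $1$, at a finite point. At this point $Q'=0$ and $Q''\le0$, so
\[0=\mathcal L(QN)=Q\,\mathcal LN+NQ''\le Q\,\mathcal LN .\]
The point therefore lies in $[-0.25,1.25]$, and it is enough to show that $M<N$ on this interval.

\medskip\noindent\emph{The compact interval.}
The function $M$ is entire. By the equation $\mathcal LM=0$, its Taylor coefficients satisfy
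\[\mu_{i+2}=\frac{3/2-i}{(i+1)(i+2)}\,\mu_i,\]
with
\[\mu_0=\frac{\Gamma(5/4)}{2^{1/4}\sqrt\pi}\approx0.43002,\qquad\mu_1=\frac{3\cdot2^{1/4}\,\Gamma(3/4)}{4\sqrt\pi}\approx0.61663 .\]
For $|z|\le1.25$, the even and odd parts of the series alternate with decreasing terms from degree $2$ on. Stopping at degree $9$ leaves an error below $10^{-4}$. This gives the following upper bounds $\bar m$ for $m=M^{2/3}$.
\[
\begin{array}{c|ccccccc}
z&-0.25&0&0.25&0.5&0.75&1&1.25\\\hline
\bar m&0.444&0.570&0.716&0.880&1.060&1.255&1.462\\
\bar m(\bar m-z)\le&0.309&0.325&0.334&0.335&0.329&0.321&0.310
\end{array}
\]
Extend $\bar m$ linearly between the nodes. The function $m(z)$ is the $L^{3/2}$ norm of $(Z+z)_+$, so it is convex, and $z_+\le m\le\bar m$. Hence $m(m-z)\le\bar m(\bar m-z)$.

On an interval where $\bar m$ has slope $\lambda$, the right-hand side is a quadratic with leading coefficient $\lambda(\lambda-1)\ge-\frac14$. It exceeds the larger of its endpoint values by at most $\frac14\cdot(\frac18)^2<0.004$. So $m(m-z)<0.339<n(n-z)$. As $n$ is the larger root of $t(t-z)=0.34$, we conclude that $m<n$, that is, $M<N$. \qed

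\end{document}
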